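\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bq}{\dot B^{-\frac12}_{4,q}}
\newcommand{\Bh}{\dot B^{\frac12}_{4,1}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Norm inflation for the shallow water equations]
{A short proof of norm inflation for the 2D viscous shallow water
equations in endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D viscous shallow water equations in the critical spaces
$\Bh(\RR^2)\times\Bq(\RR^2)$. Chen and Nie proved norm inflation of the
velocity for $1\le q<2$. We give a short, self-contained proof of this
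theorem: conservation of momentum identifies the weak limit of the
velocity generated by one modulated wave, and Fatou's lemma concludes.
The same construction gives norm inflation of the height for all $q>1$,
so the system is ill-posed for every $1\le q\le\infty$. Inflation of the
velocity has also been asserted for $q>2$. We do not prove that
assertion, and we show that the construction proposed for it fails.
\end{abstract}
\maketitle

\section{Introduction}
A thin layer of viscous fluid with height $\rho(t,x)>0$ and horizontal
velocity $u(t,x)\in\RR^2$ is modelled by
\begin{equation}\label{sw}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\nu\Div(\rho\nabla u)+\rho\nabla\rho=0,
\end{aligned}\right.
\qquad t>0,\ x\in\RR^2.
\end{equation}

The study of classical solutions of \eqref{sw} goes back to Bui
\cite{Bui}. For the Cauchy problem, Sundbye \cite{Su} obtained small
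global solutions, Wang and Xu \cite{WX} treated data in $H^s$ with $s>2$,
and Chen, Miao and Zhang \cite{CMZ08} reached critical regularity.

With $\nu=1$ and $\rho=1+h$, the Cauchy problem becomes
\begin{equation}\label{sw1}
\left\{\begin{aligned}
&\partial_th+\Div u+u\cdot\nabla h=-h\Div u,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla h
  =\nabla(\ln(1+h))\cdot\nabla u,\\
&(h,u)|_{t=0}=(h_0,u_0).
\end{aligned}\right.
\end{equation}
The closely related barotropic Navier--Stokes system in $\RR^d$ is
locally well-posed in $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ for
$p<2d$; see \cite{Dan} and its references. Its ill-posedness is due to
Chen, Miao and Zhang \cite{CMZ15} for $d=3$, $p>6$, and to Iwabuchi and
Ogawa \cite{IO} for $p=2d$. For \eqref{sw1}, Li, Hong and Zhu \cite{LHZ}
proved ill-posedness when $p>4$, and Chen and Nie \cite{CN} settled the
endpoint $p=4$. Their proof follows the scheme of Bourgain and Pavlovi\'c
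\cite{BP}: it bounds the second Picard iterate from below, block by
block, and then estimates the remainder in Besov spaces.

The purpose of this paper is to prove the endpoint theorem without
either of these steps.

\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{main}
Let $1\le q<2$ and $\delta>0$. There is $u_0\in\Bq\cap\mathcal S$ with
$\|u_0\|_{\Bq}\le\delta$ such that the solution of \eqref{sw1} with data
$(0,u_0)$ satisfies
\[
\|u(T)\|_{\Bq}>\frac1\delta\qquad\text{at some time }0<T<\delta .
\]
\end{theorem}

\begin{remark}\upshape
We fix an envelope $a$ and let $\e\to0$ in
\[
u_0=\e^{-\frac12}a(x)\big(\sin(x_1/\e),\cos(x_1/\e)\big).
\]
The norm of $u_0$ is comparable to $\|a\|_{L^4}$. At time $\e^2$ the
momentum $u+hu$ tends weakly to zero. Hence $u$ has the same weak limit
as $-hu$, and the \emph{linear} approximation shows that this limit is
$(0,ca^2)$ with $c>0$. The theorem thus reduces to the fact that $L^2$
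does not embed in $\Bq$ for $q<2$. The errors need only vanish as
distributions, so no product, transport or heat estimate in Besov spaces
is required.
\end{remark}

A finite sum of such waves covers the remaining indices, including
$q=2$, with inflation in the other unknown.

\begin{theorem}\label{height}
Let $1<q\le\infty$ and $\delta>0$. There is $u_0\in\Bq\cap\mathcal S$
with $\|u_0\|_{\Bq}\le\delta$ such that the solution of \eqref{sw1} with
data $(0,u_0)$ satisfies
\[
\|h(T)\|_{\Bh}>\frac1\delta\qquad\text{at some time }0<T<\delta .
\]
\end{theorem}

\begin{remark}\upshape
Together the two theorems give norm inflation in $\Bh\times\Bq$ for all
$1\le q\le\infty$. For $q>2$, \cite[Theorem 1.3]{CN} asserts more
specifically that the \emph{velocity} inflates. We neither prove nor
disprove this. The Appendix locates an error in its proof and shows
that the velocities constructed there tend to zero in $\Bq$. All
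references to \cite{CN} are to the arXiv version.
\end{remark}

\begin{remark}\upshape
Several ingredients are borrowed. The form of the wave is that of
\cite{CN}, which builds on \cite{CMZ15,IO}. In \cite{CN} the envelope
is an explicit sum of bumps depending on the frequency, and the relevance
of $L^2\hookrightarrow\dot B^{-1/2}_{4,2}$ is already noted. Carles,
Dumas and Sparber \cite{CDS} obtained norm inflation for Schr\"odinger
equations from the creation of a non-oscillating mode, working in Wiener
algebras. The momentum is used at low frequencies by Hoff and Zumbrun
\cite{HZ} and by Guo, Song and Yang \cite{GSY}, for decay and
well-posedness. Lemma \ref{alg} is the classical Cauchy--Kovalevskaya
device of a shrinking radius of analyticity, written with Fourier
majorants in the spirit of \cite{DR}. A related power series
construction for band-limited data can be found in \cite{YL}.
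\end{remark}

\section{Preliminaries}
We normalize the Fourier transform so that
$\widehat{fg}=\hat f*\hat g$. The blocks $\dot\Delta_j$ have symbols
$\varphi(2^{-j}\xi)$, which form the usual smooth dyadic partition of
unity with $\varphi$ supported in $\{\frac34\le|\xi|\le\frac83\}$; see
\cite{BCD}. We set
\[
\|f\|_{\dot B^s_{p,q}}
=\big\|\big(2^{js}\|\dot\Delta_jf\|_{L^p}\big)_{j\in\ZZ}\big\|_{\ell^q},
\qquad \mathcal C=\{\tfrac43\le|\xi|\le\tfrac32\}.
\]
If $\hat f$ is supported in $2^j\mathcal C$, then $\dot\Delta_jf=f$ and
all other blocks vanish. If $f_m\to f$ in $\mathcal S'$, then
$\dot\Delta_jf_m\to\dot\Delta_jf$ pointwise, so Fatou's lemma gives
\begin{equation}\label{fatou}
\|f\|_{\Bq}\le\liminf_{m\to\infty}\|f_m\|_{\Bq}.
\end{equation}
Let $\mathcal A$ be the space of real functions $a$ with
$\hat a\in C_c^\infty(\RR^2)$.

\begin{lemma}\label{env}
If $1\le q<2$, the ratio $\|a^2\|_{\Bq}/\|a\|_{L^4}^2$ is unbounded on
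$\mathcal A\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $\|a^2\|_{\Bq}\le C\|a\|_{L^4}^2$ on $\mathcal A$. By
density and \eqref{fatou}, this holds for all real $a\in L^4$. Taking
$a=\sqrt{f_+}$ and $a=\sqrt{f_-}$, we get $\|f\|_{\Bq}\le2C\|f\|_{L^2}$
for all real $f\in L^2$. Now choose $0\ne\psi\in\mathcal A$ with
$\hat\psi$ supported in $\mathcal C$. For $f=\sum_{j=1}^n2^j\psi(2^jx)$
we have
\[
\|f\|_{\Bq}=n^{\frac1q}\|\psi\|_{L^4},\qquad
\|f\|_{L^2}=n^{\frac12}\|\psi\|_{L^2},
\]
a contradiction for large $n$.
\end{proof}

For $0<\e\le1$, write $D=\e\nabla$ and $\langle\xi\rangle=1+\e|\xi|$.
Given a real function $f(\tau,x)$ whose Fourier transform in $x$ is
continuous on $[0,1]\times\RR^2$, put
\begin{gather*}
f^\sharp(\xi)=\sup_{0\le\tau\le1}
 e^{(2-\tau)\langle\xi\rangle}|\hat f(\tau,\xi)|,\\
\|f\|_X=\|f^\sharp\|_{L^1}+\|f^\sharp\|_{L^\infty},\qquad
\|f\|_Y=\|f\|_X+\|Df\|_X .
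\end{gather*}
These norms define Banach spaces $X$ and $Y$. By the Hausdorff--Young
inequality, $\|f(\tau)\|_{L^p}\le C\|f\|_X$ for $2\le p\le\infty$,
uniformly in $\e$. Since $\hat f$ is bounded and decays exponentially,
each $f\in X$ is also continuous in time with values in
$H^\infty=\bigcap_sH^s$, and in $\dot B^s_{p,1}$ for $p\ge2$, $s>-1$.

\begin{lemma}\label{alg}
For $\mu\in\{0,1\}$ let
$I_\mu f(\tau)=\int_0^\tau e^{\mu(\tau-s)\e^2\Delta}f(s)\dd s$. Then,
with $C$ independent of $\e$,
\[
\|fg\|_X\le\|f\|_X\|g\|_X,\qquad \|I_\mu f\|_Y\le C\|f\|_X .
\]
\end{lemma}

\begin{proof}
Since $\langle\cdot\rangle$ is subadditive,
$(fg)^\sharp\le f^\sharp*g^\sharp$, and Young's inequality gives the
first bound. The second follows from
\[
(I_\mu f)^\sharp(\xi)\le f^\sharp(\xi)\sup_{0\le\tau\le1}
\int_0^\tau e^{-(\tau-s)\langle\xi\rangle}\dd s
\le\frac{f^\sharp(\xi)}{\langle\xi\rangle}.\qedhere
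\]
\end{proof}

\section{Ill-Posedness}
Fix $a\in\mathcal A$ and an integer $n\ge1$, and let
$\Lambda=\{2^m:0\le m<n\}$. Theorem \ref{main} uses only $n=1$, that is,
$\Lambda=\{1\}$. For a large integer $N$ set
\[
\e=\tfrac57\,2^{-N},\qquad T=\e^2,\qquad\theta=x_1/\e,
\]
and take the Schwartz data
\begin{equation}\label{data}
h_0=0,\qquad
u_0=\e^{-\frac12}a(x)\sum_{k\in\Lambda}k^{\frac12}
(\sin k\theta,\cos k\theta).
\end{equation}
As $\frac43<\frac75<\frac32$, the term $k=2^m$ has Fourier support in
$2^{N+m}\mathcal C$ once $N$ is large. Therefore
\begin{equation}\label{size}
\|u_0\|_{\Bq}\le2n^{\frac1q}\|a\|_{L^4}.
\end{equation}
In this section $C$ and $O(\cdot)$ may depend on $a$ and $n$, but not
on $N$.

\begin{proposition}\label{exist}
For large $N$, problem \eqref{sw1}, \eqref{data} has a unique solution
$(h,u)\in C([0,T];H^\infty)$ with $\inf(1+h)>0$. It belongs to
$C([0,T];\dot B^s_{p,1})$ for all $p\ge2$, $s>-1$, and on $[0,T]$
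\begin{equation}\label{bound}
\|h\|_{L^\infty}+\e\|u\|_{L^\infty}+\e^2\|\nabla u\|_{L^\infty}
\le C\e^{\frac12}.
\end{equation}
Moreover, with errors measured in $L^4\cap L^\infty$,
\begin{align}
h(T)&=-\e^{\frac12}a\sum_{k\in\Lambda}k^{-\frac12}(1-e^{-k^2})
\cos k\theta+O(\e),\label{hT}\\
u(T)&=\e^{-\frac12}a\sum_{k\in\Lambda}k^{\frac12}e^{-k^2}
(\sin k\theta,\cos k\theta)+O(1).\label{uT}
\end{align}
\end{proposition}

\begin{proof}
\textbf{First Step: Contraction.}
In terms of $\tau=t/\e^2\in[0,1]$ and $v=\e u$, the system is
\begin{align*}
\partial_\tau h+D\cdot v&=F:=-v\cdot Dh-h\,D\cdot v,\\
\partial_\tau v-\e^2\Delta v&=G:=
\Big(\frac{Dh}{1+h}-v\Big)\cdot Dv-\e^2Dh .
\end{align*}
For $z=(h,v)$, its integral form is $z=Z+\Phi(z)$, where
\begin{gather*}
Z=\big(-I_0(D\cdot V),\,V\big),\qquad V=e^{\tau\e^2\Delta}(\e u_0),\\
\Phi(z)=\big(I_0(F-D\cdot I_1G),\,I_1G\big).
\end{gather*}
The function $\e\hat u_0$ is $\e^{1/2}$ times a linear combination, with
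fixed coefficients, of the translates $\hat a(\xi\mp ke_1/\e)$,
$k\in\Lambda$. On their supports $\langle\xi\rangle\le C$. Hence
$\|Z\|_Y\le M\e^{1/2}$ with $M$ independent of $\e$.

Expand $Dh/(1+h)=\sum_{m\ge0}(-h)^mDh$. Apart from $\e^2Dh$, every term
of $F$ and $G$ is a product of at least two components of $(z,Dz)$.
Lemma \ref{alg} therefore gives, on any ball
$\{\|z\|_Y\le r\}$ with $r\le\frac12$,
\[
\|\Phi(z)-\Phi(z')\|_Y\le C(r+\e^2)\|z-z'\|_Y,\qquad\Phi(0)=0 .
\]
Take $r=2M\e^{1/2}$. For small $\e$, the map $z\mapsto Z+\Phi(z)$ is a
contraction of this ball, and its fixed point satisfies
\begin{equation}\label{close}
\|z\|_Y\le C\e^{\frac12},\qquad\|z-Z\|_Y\le C\e .
\end{equation}
This proves existence, the stated regularity and \eqref{bound}.

\smallskip\noindent\textbf{Second Step: The Linear Profile.}
The two components of $Z(1)$ are obtained from $\e u_0$ by the Fourier
multipliers
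\[
-i\zeta^{\mathsf T}\int_0^1e^{-s|\zeta|^2}\dd s
\quad\text{and}\quad e^{-|\zeta|^2},\qquad\zeta=\e\xi .
\]
Both are smooth in $\zeta$, and $\zeta=\pm ke_1+O(\e)$ on the support of
$\hat a(\xi\mp ke_1/\e)$. Replacing $\zeta$ by $\pm ke_1$ there changes
$\hat Z(1)$ by $O(\e^{3/2})$ in $L^1\cap L^\infty$. This replacement
amounts to treating $a$ as a constant. Together with \eqref{close} and
$u=v/\e$, it yields \eqref{hT} and \eqref{uT}.

\smallskip\noindent\textbf{Third Step: Uniqueness.}
With $\sigma=\ln(1+h)$, the equations read
\[
\partial_t\sigma+u\cdot\nabla\sigma+\Div u=0,\qquad
\partial_tu-\Delta u=(\nabla\sigma-u)\cdot\nabla u-\nabla e^\sigma .
\]
Let $(b,w)$ be the difference of two solutions $(\sigma,u)$, and let
$E=\|b\|_{L^2}^2+\|w\|_{L^2}^2$. Test the difference of the equations
with $(b,w)$, and integrate by parts in the pressure term and in the
terms containing $\nabla b$. This gives
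\[
E'+2\|\nabla w\|_{L^2}^2\le L\big(E+E^{\frac12}\|\nabla w\|_{L^2}\big),
\]
with $L$ depending on the two solutions. By Young's and Gronwall's
inequalities, $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $n=1$ and $c=\frac12e^{-1}(1-e^{-1})$. By Lemma \ref{env} and
homogeneity, we can fix $a\in\mathcal A$ with
\[
\|a\|_{L^4}=\delta/2,\qquad c\,\|a^2\|_{\Bq}>1/\delta .
\]
Then $\|u_0\|_{\Bq}\le\delta$ by \eqref{size}.

The conservation of momentum in \eqref{sw} reads
$\partial_t((1+h)u)=\Div S$, where
\[
S=(1+h)(\nabla u-u\otimes u)-\big(h+\tfrac12h^2\big)\mathrm{Id}.
\]
Since $h_0=0$, integration in time gives
\begin{equation}\label{mom}
u(T)=u_0-h(T)u(T)+\Div\int_0^TS\dd t .
\end{equation}
Let $N\to\infty$. One integration by parts in $x_1$ shows that $u_0\to0$
in $\mathcal S'$. The last term also tends to zero in $\mathcal S'$,
because \eqref{bound} gives
\[
\Big\|\int_0^TS\dd t\Big\|_{L^\infty}\le C\e^2\e^{-\frac32}
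=C\e^{\frac12}.
\]
Finally, multiplying \eqref{hT} by \eqref{uT},
\[
-h(T)u(T)=ca^2(\sin2\theta,\,1+\cos2\theta)+O(\e^{\frac12})
\quad\text{in }L^\infty .
\]
By the Riemann--Lebesgue lemma, $u(T)\to(0,ca^2)$ in $\mathcal S'$.
Now \eqref{fatou} gives
\[
\liminf_{N\to\infty}\|u(T)\|_{\Bq}\ge c\,\|a^2\|_{\Bq}>\frac1\delta .
\]
Since $T\to0$, any sufficiently large $N$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{height}}
As $q>1$, we can fix $n$ with $\delta n^{1-1/q}>8/\delta$. Take any
$a\in\mathcal A$ with $\|a\|_{L^4}=\frac12\delta n^{-1/q}$, so that
$\|u_0\|_{\Bq}\le\delta$. Keeping only the blocks $N\le j<N+n$ and using
\eqref{hT}, we get
\[
\|h(T)\|_{\Bh}\ge\sqrt{\tfrac57}\,(1-e^{-1})
\sum_{k\in\Lambda}\|a\cos k\theta\|_{L^4}-C\e^{\frac12}.
\]
The numerical factor exceeds $\frac12$, and
$\|a\cos k\theta\|_{L^4}^4\to\frac38\|a\|_{L^4}^4$. Hence
\[
\liminf_{N\to\infty}\|h(T)\|_{\Bh}\ge\frac n4\|a\|_{L^4}
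=\frac\delta8\,n^{1-\frac1q}>\frac1\delta,
\]
and we again take $N$ large. \qed

\section{Appendix}
This section is not used above. It shows that for $q\ge2$ the identity
\eqref{mom} rules out inflation of the velocity as long as $|h|\le\frac12$
and $u$ obeys the $L^4$ bounds of the heat flow.

\begin{proposition}\label{no}
Let $2\le q\le\infty$ and $0<T\le1$. Let $(h,u)$ be a strong solution of
\eqref{sw1} on $[0,T]$ with $h_0=0$ and $|h|\le\frac12$, and set
\[
K=T^{\frac14}\|u(T)\|_{L^4}
+T^{-\frac14}\big(\|u\|_{L^2_TL^4}+\|\nabla u\|_{L^1_TL^4}\big).
\]
Then, with an absolute constant $C$,
\[
\|u(T)\|_{\Bq}\le\|u_0\|_{\Bq}+C(K+K^2).
\]
\end{proposition}

\begin{proof}
The equation for $h$ gives
\[
\frac14\frac{\mathrm d}{\mathrm dt}\int h^4\dd x
=-\int h^3\big(1+\tfrac34h\big)\Div u\dd x,
\]
so $\|h\|_{L^\infty_TL^4}\le CKT^{1/4}$. Since $q\ge2$, Bernstein's
inequality gives $L^2\hookrightarrow\Bq$, and thus
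\[
\|h(T)u(T)\|_{\Bq}\le C\|h(T)\|_{L^4}\|u(T)\|_{L^4}\le CK^2 .
\]
The viscous and pressure parts of $\int_0^TS\dd t$ are bounded in $L^4$
by $CKT^{1/4}$, and the convective part is bounded in $L^2$ by
$CK^2T^{1/2}$. By Bernstein's inequality,
\[
2^{-\frac j2}\Big\|\dot\Delta_j\Div\int_0^TS\dd t\Big\|_{L^4}
\le CK(4^jT)^{\frac14}+CK^2(4^jT)^{\frac12}.
\]
Summing and using \eqref{mom}, we obtain the required bound for the
blocks of $u(T)$ with $4^jT\le1$. The other blocks contribute at most
$C\sum_{4^jT>1}2^{-j/2}\|u(T)\|_{L^4}\le CK$.
\end{proof}

Consider now the solutions used for $q>2$ in \cite[Section 3.2]{CN}.
There $T=t_0=(\ln N)^{-1}2^{-2N}$ and $\|u_0\|_{\Bq}\to0$. The heat flow
$U_0=e^{t\Delta}u_0$ satisfies the standard bound
(see \cite[Chapter 2]{BCD})
\[
t^{\frac14}\|U_0(t)\|_{L^4}+t^{\frac34}\|\nabla U_0(t)\|_{L^4}
\le C\|u_0\|_{\Bq}.
\]
The estimates of \cite[Propositions 3.1 and 3.2]{CN} give
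$\|h\|_{L^\infty_TL^\infty}\to0$ and, by interpolation,
\[
\|u-U_0\|_{L^\infty_TL^4}+\|\nabla(u-U_0)\|_{L^2_TL^4}\le C2^{N/3}.
\]
By those estimates $K\le C\|u_0\|_{\Bq}+C2^{-N/6}\to0$, and Proposition
\ref{no} yields $\|u(t_0)\|_{\Bq}\to0$.

The error lies in the lower bound for the term called $I_1$ in
\cite[Section 3.2]{CN}. The inequality $2e^{-s|\xi-\eta|^2}\le\frac34$ is
checked at $s=t_0$ but used for all $0\le s\le t_0$. In fact the
integrand changes sign, and at frequency $\lambda$ one has
\[
\lambda^2\int_0^{t_0}(2e^{-s\lambda^2}-1)e^{-s\lambda^2}\dd s
=e^{-t_0\lambda^2}\big(1-e^{-t_0\lambda^2}\big).
\]
The sum of the right-hand side over all dyadic $\lambda$ is bounded
independently of $t_0$, whereas that argument takes it to be of order
$N$.

\end{document}
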